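\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\P{\mathcal P}
\def\A{\mathcal A}
\def\sn{\operatorname{sn}}
\def\cn{\operatorname{cn}}
\def\dn{\operatorname{dn}}
\def\sd{\operatorname{sd}}
\def\ds{\operatorname{ds}}
\def\sech{\operatorname{sech}}
\def\PT{\textit{PT}}

\begin{document}

\title{Nonphysical zero modes of the many-body P\"oschl-Teller supercharge
in the light of the many-body Lam\'e system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hidden supercharge of the reflectionless P\"oschl-Teller system annihilates
nonphysical states that seem to have no counterpart in the Lam\'e equation. We
determine the nature and origin of such states for any number of interacting
particles and any pair coupling $\theta>0$. A closed formula for the supercharge
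of the $N$-body Lam\'e system reduces it, by a change of variables, to an
integral of the Sutherland model. This gives the whole space of supersymmetric
singlets in terms of Jacobi polynomials of type $D_N$. In the P\"oschl-Teller
limit the kernel acquires exponentially growing Jordan partners of the states
with one bound particle. We prove that every regular zero mode of the
P\"oschl-Teller supercharge, whatever its growth, is a local limit of physical
zero modes of the Lam\'e supercharge. No translation of the potential is needed.
\end{abstract}

\section{Introduction}

An integral of motion of higher order can shape a quantum spectrum in two ways:
it pairs most of the levels, and it annihilates the rest. When the integral is
odd under a reflection, this pattern is that of a supersymmetry realized without
fermions. Such a hidden nonlinear supersymmetry is present in the $n$-gap Lam\'e
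equation and in its infinite-period limit, the reflectionless P\"oschl-Teller
(\PT) system \cite{CP1,CNP}. In both, the supercharge has order $2n+1$.

Correa and Plyushchay \cite{CP} compared the two kernels. The Lam\'e kernel is
spanned by $2n+1$ band-edge states. When the modulus $k$ tends to $1$, they merge
into $n+1$ physical \PT\ states, while the other $n$ zero modes of the \PT\
supercharge grow exponentially. In \cite{CP} these nonphysical states were
related to the physical ones by polynomials in the Hamiltonian. They were
recovered from a Lam\'e potential translated by half a period, whose limit is a
free particle. Zero modes of this kind are now understood as Jordan states
\cite{AS,CJP15}. The supercharges have been factorized into Darboux
transformations \cite{Tak5,CJP08} and, for $n=1$, compared with the Bol operators
of projective geometry \cite{CebP}. All this concerns one particle, for which the
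kernel is finite-dimensional.

The two models have a many-body version, a case of the Inozemtsev system
\cite{Ino},
\begin{equation}\label{H}
H_n=-\sum_{i=1}^N\Big[\frac{\partial^2}{\partial x_i^2}+n(n+1)\dn^2x_i\Big]
+2\theta(\theta-1)\sum_{i<j}\big[\ds^2(x_i-x_j)+\ds^2(x_i+x_j)\big].
\end{equation}
Here $n$ is a positive integer, $\theta>0$ is arbitrary, and $\ds=\dn/\sn$. For
$0<k<1$ we call it the Lam\'e system $H^L_n$. At $k=1$ the functions $\dn$ and
$\ds$ become $\sech$ and $1/\sinh$, and we get the \PT\ system $H_n^{\PT}$.

System (\ref{H}) is completely integrable for every $\theta$ \cite{Osh}. For
integer $\theta$, Chalykh, Etingof and Oblomkov proved that it has additional
integrals \cite{CEO}, by an argument that gives no formula for them. Takemura
\cite{Tak07} proposed many-body Darboux transformations as a way to construct
them, and left this open. In the rational, trigonometric and hyperbolic models,
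odd integrals are obtained from Opdam's shift operators \cite{Op89}, and the
resulting nonlinear supersymmetry was studied in \cite{CLP,CL}. For $N>1$ the
kernel of the supercharge is infinite-dimensional, and we know of no description
of it or of its $k\to1$ limit.

This leaves three questions. Which states of the interacting Lam\'e system are
singlets? What are the nonphysical zero modes of the interacting \PT\ system? Can
they be obtained from physical states of the same, untranslated, Lam\'e system?
Statements (I), (II) and (III) below answer them for all $N$, $n$ and $\theta$.

In Section 2 we construct the supercharges and find their kernels. In Section 3
we identify the nonphysical states, derive them from the Lam\'e system, and give
examples. Section 4 contains a summary and the points left open.

\section{Hidden supersymmetry of many-body Lam\'e and \PT\ systems}

Let $W$ be the Weyl group of type $D_N$. It is generated by the transpositions
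$\sigma_{ij}$ and the reflections $\tilde\sigma_{ij}:x_i\leftrightarrow-x_j$, and
is trivial for $N=1$. ``Invariant'' will always mean $W$-invariant. On invariant
functions the sign change of any one coordinate gives the same operator $R$. This
is the grading operator. With $\alpha=k'^2=1-k^2$ and $\beta=-k^2$, we use the
variables
\begin{equation}\label{var}
y=\sd x,\qquad u=\operatorname{cd}x,\qquad v=\operatorname{nd}x,\qquad
u^2=1-\alpha y^2,\quad v^2=1-\beta y^2,\quad \frac{dy}{dx}=uv,
\end{equation}
and put
\[
w_i=y_i^2,\qquad Y=\prod_iy_i,\qquad U=\prod_iu_i,\qquad V=\prod_iv_i,\qquad
\Delta=\prod_{i<j}(w_i-w_j).
\]

We write wave functions as $|\Delta|^\theta f$ and let operators act on $f$. The
action on $|\Delta|^\theta f$ is called the Schr\"odinger form. A state $f$ is
\emph{regular} if it is smooth and invariant on $\R^N$. For $0<k<1$ it is
\emph{physical} if it also has the periods $2\mathbf K(\mathbf e_i\pm\mathbf e_j)$,
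$i\ne j$, and $4\mathbf K\mathbf e_i$. The wave function then behaves as the power
$\theta$ of the distance at every wall $x_i\pm x_j\in2\mathbf K\Z$. The scalar
product is $\int\bar f_1f_2|\Delta|^{2\theta}dx$ over a period cell.

The supercharge will be built from the Dunkl operators in the variables $y$,
\begin{equation}
T_i=\partial_i+\theta\sum_{j\ne i}\Big[\frac{1-\sigma_{ij}}{y_i-y_j}
+\frac{1-\tilde\sigma_{ij}}{y_i+y_j}\Big],\qquad
\partial_i=\frac{\partial}{\partial y_i},\qquad \P=T_1T_2\cdots T_N .
\end{equation}
We recall their standard properties \cite{DX}. The $T_i$ commute. For $p$ in the
ring $\A$ of invariant polynomials, $p(T)$ acts on invariant functions as a
differential operator, and $[p(T),y_i]=(\partial_ip)(T)$. The bilinear form
$\langle p,G\rangle=(p(T)G)(0)$ is nondegenerate on each homogeneous component of
$\A$. Note that $\langle Yp,G\rangle=\langle p,\P G\rangle$ and $R\P=-\P R$.

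Consider the operators
\[
M_i^-=T_i,\qquad M_i^0(d)=y_iT_i-\tfrac d2,\qquad M_i^+(d)=y_iT_iy_i-d\,y_i .
\]
Triples of this kind, of type $A$, were used by Finkel et al.\ \cite{Fin} to
construct quasi-exactly solvable elliptic models. For integers $d\ge0$ they
satisfy
\begin{equation}\label{bol}
\P^dM_i^{\pm,0}(d)=M_i^{\pm,0}(-d)\,\P^d .
\end{equation}
This is a Dunkl version of Bol's lemma and of the covariance of the Cayley
operator \cite{FK}. To prove it for $d\ge1$, let $\mathcal B$ be the monomial in
the $T_j$ with $\mathcal BT_i=\P^d$. Then $\P^dy_i=y_i\P^d+d\mathcal B$. This
gives the relation for $M^0_i$, and also
\[
\P^dy_i(T_iy_i-d)=y_i\P^d(T_iy_i-d)+d(\P^dy_i-d\mathcal B)
=(y_iT_iy_i+d\,y_i)\P^d .
\]

Set $\tau=2\theta(N-1)$, $S_i=\sum_{j\ne i}(w_i-w_j)^{-1}$ and
$\nabla_i=\partial_i+4\theta y_iS_i$. We have $\sum w_iS_i=N(N-1)/2$ and
$\sum w_i^2S_i=(N-1)\sum w_i$. For invariant $f$, $T_if=\partial_if$ and
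$T_iy_if=(y_i\partial_i+\tau+1)f$. For any functions $h_i$ with
$\sigma_{ij}h_i=\tilde\sigma_{ij}h_i=h_j$,
\[
\sum_iy_iT_ih_i=\sum_iy_i\partial_ih_i
+2\theta\sum_{i\ne j}w_i\frac{h_i-h_j}{w_i-w_j}=\sum_i(y_i\nabla_i-\tau)h_i .
\]
Take $h_i=y_i\partial_if$ and $h_i=y_iM_i^+f$. Together with the usual formula for
the Dunkl Laplacian, this gives on invariant functions
\begin{equation}\label{sums}
\begin{aligned}
\textstyle\sum(M_i^-)^2&=\textstyle\sum\nabla_i\partial_i,\\
\textstyle\sum(M_i^0)^2&=\textstyle\sum\big[y_i^2\nabla_i\partial_i
+(1-\tau-d)y_i\partial_i+d^2/4\big],\\
\textstyle\sum(M_i^+)^2&=\textstyle\sum\big[y_i^4\nabla_i\partial_i
+(4-2d)y_i^3\partial_i+(\tau+1-d)(\tau+2-d)y_i^2\big].
\end{aligned}
\end{equation}

Now let $H_{a,b}$ be the Hamiltonian (\ref{H}) with the one-body potential
\[
(a^2-\tfrac14)(u^{-2}-1)-(b^2-\tfrac14)v^{-2}.
\]
It is even in $a$ and in $b$, and $H_n=H_{1/2,\,n+1/2}$. We express it through
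the sums (\ref{sums}). Put $g=u^2v^2$ and $\hat g=wg$, regarded as polynomials in
$w$, so that $\partial_x^2=4\hat g\,\partial_w^2+2\hat g'\partial_w$. The addition
theorem gives
\[
\ds^2(x_i-x_j)+\ds^2(x_i+x_j)=\frac{2(w_ig_j+w_jg_i)}{(w_i-w_j)^2}.
\]
Conjugation of the kinetic and pair terms of $-H_{a,b}$ by $|\Delta|^\theta$
therefore replaces $g_i\partial_i^2$ by $g_i\nabla_i\partial_i$, and leaves the
potential
\[
4\theta(\theta-1)\sum_{i<j}g[w_i,w_j]+8\theta^2\!\sum_{i<j<l}\hat g[w_i,w_j,w_l]
+2\theta\sum_{i<j}\hat g'[w_i,w_j]=\alpha\beta\tau(\tau+1)\sum_iw_i+c_0 .
\]
The brackets denote divided differences, and the constant $c_0$ does not depend
on $a$ or $b$. Next, for $\omega=u^Av^B$ with $A=a+\frac12$ and $B=b+\frac12$, the
relation $\alpha-\beta=1$ gives
\begin{align*}
\omega_x/\omega&=-y\,(A\alpha v/u+B\beta u/v),\\
\omega_{xx}/\omega&=A(A-1)(u^{-2}-1)-B(B-1)(v^{-2}-1)
+\alpha\beta(A+B)(A+B+1)y^2-A\alpha-B\beta .
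\end{align*}
With $\Phi_{a,b}=U^AV^B$, $d=-a-b$ and $\delta=a-b$, we obtain
\begin{align*}
-\Phi_{a,b}^{-1}H_{a,b}\Phi_{a,b}=\sum_i\Big[&g_i\nabla_i\partial_i
-\big((\alpha+\beta)(2-d)+\delta\big)y_i\partial_i
+\alpha\beta(4-2d)y_i^3\partial_i\\
&+\alpha\beta(\tau+1-d)(\tau+2-d)y_i^2
+b^2-\tfrac14-(\tau+1)(A\alpha+B\beta)\Big]+c_0 .
\end{align*}
By (\ref{sums}), the right-hand side equals
\begin{equation}\label{quad}
\sum_i\Big[(M_i^-)^2-(\alpha+\beta)(M_i^0)^2+\alpha\beta(M_i^+)^2
-\big((\alpha+\beta)(\tau+1)+\delta\big)M_i^0\Big]+c,
\end{equation}
where $c=c_0+\frac N4[(\alpha+\beta+1)d^2+\delta^2-1-2(\tau+1)(\alpha+\beta+\delta)]$.

The shift $(a,b)\to(a+d,b+d)$ fixes $\delta$ and changes the sign of $d$. It
does not change $c$ or the other coefficients in (\ref{quad}). So for integer
$d=-a-b\ge0$, relation (\ref{bol}) gives the many-body Darboux transformation
\begin{equation}\label{darb}
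\big(\Phi_{a+d,b+d}\,\P^d\,\Phi_{a,b}^{-1}\big)H_{a,b}
=H_{a+d,b+d}\big(\Phi_{a+d,b+d}\,\P^d\,\Phi_{a,b}^{-1}\big).
\end{equation}
This identity of differential operators is derived near $x=0$ and extends by
analytic continuation. We apply it twice,
\[
(-\tfrac12,-n-\tfrac12)\to(n+\tfrac12,\tfrac12),\qquad
(-n-\tfrac12,\tfrac12)\to(-\tfrac12,n+\tfrac12),
\]
with $d=n+1$ and $d=n$. The composition returns to $H_n$. Hence, for
$0\le k\le1$, the operator
\begin{equation}\label{Q}
Q_n=\epsilon\,V^{n+1}\,\P^n\,U^{2n+1}\,\P^{n+1}\,V^n,\qquad
\epsilon=(-i)^{N(2n+1)},
\end{equation}
of order $N(2n+1)$, and its partner $\tilde Q_n=iRQ_n$ satisfy
\begin{equation}
[Q_n,H_n]=[\tilde Q_n,H_n]=0,\qquad\{Q_n,R\}=\{Q_n,\tilde Q_n\}=0,\qquad
\tilde Q_n^2=Q_n^2 .
\end{equation}
For $0<k<1$, $Q_n^2$ is a polynomial in the $N$ commuting integrals of \cite{Osh}.
Indeed, an operator with elliptic coefficients that commutes with $H_n$ has a
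constant principal symbol \cite[Section 3]{CEO}. If the operator is invariant
under $W$ and $R$, subtracting a polynomial in those integrals lowers its order,
and we conclude by induction.

\vskip0.2cm
To find the kernels we use the $D_N$ Sutherland model $H^{free}$, which is
(\ref{H}) at $k=1$, $n=0$. It plays the role of the free particle. Here
$y=\sinh x$, $U=1$ and $V=\prod\cosh x_i$. Put $\rho_i=2\theta(N-i)$. Call an
operator \emph{expandable} if, in the chamber $x_1>\dots>x_N>0$, the coefficients
of its Schr\"odinger form are convergent power series in
$z_i=e^{-2(x_i-x_{i+1})}$, $i<N$, and $z_N=e^{-2x_N}$. We need three facts from
Heckman--Opdam theory \cite{HS,Op95}.

\begin{itemize}
\item[(F1)] To each $p\in\A$ corresponds an integral $I_p$ of $H^{free}$,
obtained by substituting Cherednik operators into $p$. It preserves regular
states and, after $x=i\varphi$, smooth periodic invariant functions of $\varphi$.
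It is expandable with constant term $p(\partial_x)$. At $x=0$ it equals
$p^{top}(T)$ plus terms that lower the degree by less, where $p^{top}$ is the
part of $p$ of highest degree.

\item[(F2)] There is a regular state $F_\mu$, analytic in $x$, and entire and
invariant in $\mu\in\C^N$, with $F_\mu(0)=1$, $I_pF_\mu=p(\mu)F_\mu$ and
$H^{free}F_\mu=-\mu^2F_\mu$. Also $RF_\mu=F_{\bar\mu}$, where $\bar\mu$ is $\mu$
with the sign of $\mu_N$ reversed. If no $\mu_i\pm\mu_j$, $i\ne j$, is real, then
in the chamber
\[
|\Delta|^\theta F_\mu=\sum_{\nu\in W\mu}c(\nu)\,e^{\nu\cdot x}(1+O(z)).
\]
The factors $1+O(z)$ are convergent power series. They and $c(\nu)$ are analytic
in $\nu$, and $c(\nu)\neq0$.

\item[(F3)] Let $\lambda_1\ge\dots\ge\lambda_{N-1}\ge|\lambda_N|$ be integers of
equal parity (any integer for $N=1$). Then $F_{\lambda+\rho}$ is a Laurent
polynomial in the $e^{x_i}$, a Jacobi polynomial. Its exponents have the parity
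of $\lambda$ and lie in the convex hull of $W\lambda$. The functions
$F_{\lambda+\rho}(i\varphi)$ form an orthogonal basis of the invariant functions
with periods $\pi(\mathbf e_i\pm\mathbf e_j)$, $2\pi\mathbf e_i$, for the weight
$\prod_{i<j}|\sin^2\varphi_i-\sin^2\varphi_j|^{2\theta}$.
\end{itemize}

An expandable operator commuting with $H^{free}$ is determined by its constant
term. Indeed, if that term vanishes, a lowest nonzero term
$e^{-\eta\cdot x}p(\partial_x)$ contributes
$e^{-\eta\cdot x}(\eta^2-2\eta\cdot\partial_x)p(\partial_x)\ne0$ to the commutator.

To compute constant terms, put $f_I=\prod_{i\in I}y_i\,\prod_{i\in I}T_i\,f$ for
invariant $f$ and $I\subset\{1,\dots,N\}$. For $m\notin I$, the definition of
$T_m$ gives
\[
f_{I\cup m}=y_m\partial_mf_I
+2\theta\sum_{j\in I}\frac{w_mf_I-w_jf_{(I\cup m)\setminus j}}{w_m-w_j}.
\]
Thus $Y\P$ is a polynomial in the $y_i\partial_i$ whose coefficients are series in
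the ratios $w_{i+1}/w_i$. Adding the indices in decreasing order shows that its
constant term is $\prod_i(y_i\partial_i+\rho_i)$. Since
$|\Delta|^\theta\sim\prod y_i^{\rho_i}$, in Schr\"odinger form $\P$ is asymptotic
to $\prod\partial_i$. Also $V\sim Y$.

At $k=1$, $H_{a,b}$ does not depend on $a$. So by (\ref{darb}),
$V^{b+d+1/2}\P^dV^{-b-1/2}$ raises $b$ by $d$ for every $b$. Take $b=\pm\frac12$
to go from $H^{free}$ to $H_n^{\PT}$, and $b=-n-\frac12$ to return. The products
commute with $H^{free}$, and their constant terms identify them:
\begin{gather}
\P^nV^{2n+1}\P^{n+1}=V\P^{n+1}V^{2n+1}\P^nV^{-1}=I_q,\qquad
q(\mu)=\prod_{i=1}^N\prod_{j=-n}^n(\mu_i-j),\label{Iq}\\
\P^nV^{2n+1}\P^nV^{-1}=I_{q'},\qquad
q'(\mu)=\prod_{i=1}^N\prod_{j=1}^n(\mu_i^2-j^2).\label{Iq2}
\end{gather}

Return to $0<k<1$ and define an angle by
\begin{equation}\label{phi}
\sin\varphi=k'\sd x,\qquad\cos\varphi=\operatorname{cd}x,\qquad\varphi(0)=0 .
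\end{equation}
Then $d\varphi/dx=k'v>0$, $\varphi$ is odd, and
$\varphi(x+2\mathbf K)=\varphi(x)+\pi$. So physical states are exactly the smooth
periodic invariant functions of $\varphi$ in (F3). Evaluate (\ref{Iq}) at the
point $i\varphi$, where $\sinh$ becomes $ik'y$ and $\cosh$ becomes $u$. Comparison
with (\ref{Q}) gives
\begin{equation}\label{cov}
Q_n^L=k'^{\,N(2n+1)}\,V^{n+1}\,I_q\big|_{i\varphi}\,V^n .
\end{equation}
The modulus survives only in the outer factors and in the change of variables.
This has the following consequence.

\begin{quote}
\textbf{(I)} \emph{For $0<k<1$, $H^L_n$ and $Q_n^L$ preserve the physical states
and are essentially self-adjoint on them, and $H_n^L$ has discrete spectrum. The
kernel of $Q_n^L$ in the Hilbert space is the closed span of the physical states}
\begin{equation}\label{KL}
\prod_i\dn^nx_i\cdot F_{\lambda+\rho}\big(i\varphi(x_1),\dots,i\varphi(x_N)\big),
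\qquad|\lambda_N|\le n .
\end{equation}
\emph{It has a basis of eigenstates of $H_n^L$. In its orthogonal complement,
every energy level has equally many $R$-even and $R$-odd states.}
\end{quote}

Since $d\varphi=k'^NV\,dx$, formula (\ref{cov}) gives
\[
\int\bar f_1\,(Q_n^Lf_2)\,|\Delta|^{2\theta}dx
=k'^{\,2nN}\int\overline{V^nf_1}\;I_q(V^nf_2)\,|\Delta|^{2\theta}d\varphi .
\]
The map $f\mapsto V^nf$ between the two Hilbert spaces is bounded and invertible,
and preserves smoothness. The operator $I_q$ is diagonal in the basis (F3), with
real eigenvalues $q(\lambda+\rho)$. Hence $Q_n^L$ is essentially self-adjoint, and
its kernel is $V^{-n}\ker I_q$. Because $\lambda_i+\rho_i\ge|\lambda_N|$ for $i<N$
and $\rho_N=0$, we have $q(\lambda+\rho)=0$ exactly when $|\lambda_N|\le n$. This
proves (\ref{KL}).

For the Hamiltonian, use the variable $\pi x/2\mathbf K$. In Schr\"odinger form,
$H_n^L$ is a multiple of the trigonometric Sutherland operator $H_0$ plus a
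real-analytic periodic invariant potential. By Bernstein's inequality, a
trigonometric polynomial of degree $m$ exceeds half its maximum on a ball of
radius of order $1/m$. So the normalized Jacobi polynomials and their derivatives
grow at most as powers of $|\lambda|$. The physical states are therefore the
common domain of all powers of $H_0$.

Multiplication by an invariant trigonometric polynomial of degree $m$ changes
$|\lambda|$ by $O(m)$. Its norm on the domain of $H_0^r$ is thus $O(m^{2r})$ times
its maximum, and so an analytic potential preserves each of these domains. It
follows that $H_n^L$ is essentially self-adjoint with compact resolvent, and that
all its eigenstates are physical. On each eigenspace $Q_n^L$ is a Hermitian matrix
that anticommutes with $R$. This completes the proof of (I). For $N=1$, the
states (\ref{KL}) are $\dn^nx\,e^{i\lambda\varphi}$, and they span the Lam\'e
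polynomials.

At $k=1$ we have $U=1$, and (\ref{Q}) becomes
\begin{equation}\label{QPT}
Q_n^{\PT}=\epsilon\,V^{n+1}\P^{2n+1}V^n .
\end{equation}
A basis of $\A$ is given by $J_\nu=Y^rP_\kappa^{(1/\theta)}(w)$. Here $P_\kappa$
is a Jack polynomial \cite{Mac}, $r=0,1$, and $\nu_i=2\kappa_i+r$. By (\ref{bol})
and $[T_i,Y]=Y/y_i$, the operator $Y\P$ commutes with $\sum(y_iT_i)^2$, which by
(\ref{sums}) is the Jack differential operator. The constant-term argument, now in
the variables $\log y_i$, identifies $Y\P$ with the Sekiguchi operator. This gives
the Cayley-type identity (compare \cite{Zh})
\begin{equation}\label{jack}
\P J_\nu=\prod_i(\nu_i+\rho_i)\;J_{\nu-(1,\dots,1)},
\end{equation}
whose right-hand side is zero exactly when $\nu_N=0$. Consequently, the zero modes
of $Q_n^{\PT}$ of the form $V^{-n}\times{}$(polynomial in $y$) have the basis
\begin{equation}\label{KPT}
f_\nu=\prod_i\sech^nx_i\cdot J_\nu(\sinh x_1,\dots,\sinh x_N),\qquad\nu_N\le2n .
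\end{equation}
For $N=1$ they span the kernel found in \cite{CP}. Most of the wave functions
$|\Delta|^\theta f_\nu$ grow exponentially, although all the states (\ref{KL}) are
physical.

\section{The nature and origin of the nonphysical states}

We first study the nonphysical states inside the \PT\ system. Two simple
observations will be used repeatedly.

The first is that for $G\in\A$ and $m\ge0$,
\begin{equation}\label{inj}
\P^m\Big(\prod_i(1\pm y_i^2)^{m+1/2}\,G\Big)=0\quad\Longrightarrow\quad G=0 .
\end{equation}
The two signs are related by $y\to iy$. For the upper sign, rescaling $y\to ty$
with $t\to\infty$ gives $\P^m(Y^{2m+1}G^{top})=0$. But $Y^{2m+1}G^{top}$ is a
combination of $J_\nu$ with $\nu_N\ge m$, and on these $\P^m$ is injective by
(\ref{jack}).

The second concerns the functionals $\ell_p(f)=(I_pf)(0)$, $p\in\A$. By (F1),
$\ell_p$ depends only on the Taylor polynomial of $f$ of degree $\deg p$, and on
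terms of that degree it equals $\langle p^{top},\cdot\rangle$. The form is
nondegenerate. So \emph{the $\ell_p$ with $\deg p\le r$ are all the linear
functionals on invariant Taylor polynomials of degree $r$}. Since
$\ell_p(F_\mu)=p(\mu)$, the Taylor coefficients of $F_\mu$ are polynomials in
$\mu$.

The operator $X_n=V^{n+1}\P^nV^{-1}$ takes $H^{free}$ to $H_n^{\PT}$. By
(\ref{Iq}) and (\ref{QPT}), the regular states $\Psi_\mu=X_nF_\mu$ satisfy
\begin{equation}\label{eig}
H_n^{\PT}\Psi_\mu=-\mu^2\Psi_\mu,\qquad Q_n^{\PT}\Psi_\mu=\epsilon\,q(\mu)\Psi_\mu .
\end{equation}
Write $\mu=(\mu',\mu_N)$. The eigenvalue $q$ vanishes at $\mu_N=0,\pm1,\dots,\pm n$.
At these values the states coincide in pairs:
\begin{equation}\label{glue}
\Psi_{(\mu',s)}=(-1)^s\,\Psi_{(\mu',-s)},\qquad s=0,1,\dots,n .
\end{equation}

To prove this for $s\ge1$, first take $\mu=\lambda+\rho$ with $\lambda_N=s$. The
Laurent polynomial $G=F_\mu-(-1)^sF_{\bar\mu}$ is multiplied by $-(-1)^s$ under
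$x_i\to-x_i$, and by $(-1)^s$ under $x_i\to x_i+i\pi$. It is therefore odd under
each map $x_i\to i\pi-x_i$, which fixes $\sinh x_i$ and reverses $\cosh x_i$. So
$V^{-1}G$ is a polynomial in $y$, and so is $G_1=\P^nV^{-1}G$. By (\ref{Iq2}),
$\P^nV^{2n+1}G_1=q'(\mu)G=0$. Now (\ref{inj}) gives $G_1=0$, that is, $X_nG=0$.
These values of $\mu'$ are Zariski dense in $\C^{N-1}$, and the Taylor
coefficients of (\ref{glue}) are polynomials in $\mu'$. Hence (\ref{glue}) holds
for all $\mu'$.

Fix real momenta $\xi_1>\dots>\xi_{N-1}>0$, and define
\begin{equation}\label{psichi}
\psi_s=\Psi_{(i\xi,s)},\qquad
\chi_s=\frac12\frac{\partial}{\partial\zeta}
\Big[\Psi_{(i\xi,\zeta)}+(-1)^s\Psi_{(i\xi,-\zeta)}\Big]_{\zeta=s}.
\end{equation}
Let $\Omega$ be the region $x_i-x_{i+1}\ge1$, $x_N\ge1$, which keeps away from the
walls.

\begin{quote}
\textbf{(II)} \emph{The states $\psi_0$ and $\psi_s,\chi_s$, $s=1,\dots,n$, are
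regular zero modes of $Q_n^{\PT}$. With $E_s=\xi^2-s^2$,}
\begin{equation}\label{jordan}
(H_n^{\PT}-E_s)\psi_s=0,\qquad(H_n^{\PT}-E_s)\chi_s=-2s\,\psi_s .
\end{equation}
\emph{The wave function of $\psi_0$ is bounded in $\Omega$. For $s\ge1$, that of
$\psi_s$ is a nonzero sum of terms, each of which is $O(e^{-sx_i})$ in $\Omega$
for some $i$. The wave function of $\chi_s$ grows as $e^{sx_1}$ along generic rays
of the chamber. These states exhaust the kernel to all orders: any Taylor
polynomial at $x=0$ of any regular zero mode is that of a finite linear
combination of them, with various $s$ and $\xi$.}
\end{quote}

Thus $\psi_s$ describes one bound particle and $N-1$ scattering ones, and $\psi_0$
has one particle at threshold. The nonphysical state $\chi_s$ is the Jordan
partner of $\psi_s$.

For the proof, let $\Psi^\pm(\zeta)=\frac12[\Psi_{(i\xi,\zeta)}\pm(-1)^s
\Psi_{(i\xi,-\zeta)}]$. Since $q$ is odd in $\mu_N$, (\ref{eig}) gives
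$Q_n^{\PT}\Psi^+=\epsilon\,q(i\xi,\zeta)\Psi^-$. Both factors on the right vanish
at $\zeta=s$, the second by (\ref{glue}). So $\psi_s=\Psi^+(s)$ and
$\chi_s=\partial_\zeta\Psi^+(s)$ are zero modes. Differentiating
$(H_n^{\PT}-\xi^2+\zeta^2)\Psi^+=0$ gives (\ref{jordan}).

Next apply $X_n$ to the expansion (F2). Its constant term gives
\[
|\Delta|^\theta\Psi_\mu=\sum_{\nu\in W\mu}c(\nu)\,e^{\nu\cdot x}
\big(\gamma(\nu)+O(z)\big),\qquad\gamma(\nu)=\prod_i\prod_{j=1}^n(\nu_i-j).
\]
The series are bounded in $\Omega$, which settles $s=0$. Let $\mu=(i\xi,s)$ with
$s\ge1$. Each value of $\operatorname{Im}\nu$ occurs once in $W\mu$ and once in
$W\bar\mu$, and the two real parts are $s\mathbf e_i$ and $-s\mathbf e_i$ in some
order. Series with different $\operatorname{Im}\nu$ are linearly independent, so
(\ref{glue}) holds term by term. Each term of $\psi_s$ therefore equals, up to
sign, a series with $\operatorname{Re}\nu=-s\mathbf e_i$, for which
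$\gamma(\nu)\ne0$.

At $\operatorname{Re}\nu=s\mathbf e_1$, on the other hand, $\gamma$ has a simple
zero. The derivative in (\ref{psichi}) then produces $e^{\nu\cdot x}$ with the
nonzero coefficient $\pm\frac12c(\nu)\,\partial\gamma/\partial\nu_1$. Along a ray
in the chamber, $e^{-sx_1}|\Delta|^\theta\chi_s$ differs by $o(1)$ from a nonzero
finite sum of plane waves. On a generic ray their frequencies are distinct, and
the growth follows.

It remains to prove the last assertion of (II). For a functional $\ell$ that
depends on finitely many Taylor coefficients, put
$\hat\ell(\mu)=\ell(\Psi_\mu)\in\A$. Let $\A_+\subset\A$ consist of the polynomials
that are even in each $\mu_i$. Separating even and odd parts, we see that
(\ref{glue}) places $\hat\ell$ in
\[
\mathcal M=b_+\A_+\oplus b_-\A_+,\qquad
b_+=\prod_i\prod_{s\ \mathrm{odd}}(\mu_i^2-s^2),\qquad
b_-=\prod_i\mu_i\prod_{s\ \mathrm{even}}(\mu_i^2-s^2),
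\]
where $1\le s\le n$. Note that $b_+b_-=q$. The top parts of $b_\pm$ are $Y(\mu)^n$
and $Y(\mu)^{n+1}$ in some order, so the top parts of elements of $\mathcal M$
span $Y^n\A$. The leading part of $X_n$ at the origin is $\P^n$. So if $\ell$ has
top part $\langle p,\cdot\rangle$, then $\hat\ell$ has top part $Y^np$. By
induction on the degree, $\ell\mapsto\hat\ell$ is a bijection onto $\mathcal M$.

Suppose now that $\ell$ annihilates all the states $\psi_0,\psi_s,\chi_s$. Then
the even part of $\hat\ell$ has a double zero at $\mu_N=s$ for even $s$,
$0\le s\le n$. The odd part has a double zero there for odd $s$. Hence
\[
\hat\ell\in b_+b_-^2\A_+\oplus b_+^2b_-\A_+=q\mathcal M .
\]
By (\ref{eig}) and the bijection, $\ell=\ell_1\circ Q_n^{\PT}$ for some functional
$\ell_1$. So $\ell$ annihilates every regular zero mode. The Taylor polynomials of
a given degree form a finite-dimensional space, and (II) follows.

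\vskip0.2cm
We turn to the origin of these states. By (I), no Jordan block occurs in the
physical Lam\'e kernel at any $k<1$. Nevertheless, its limit is the whole \PT\
kernel.

\begin{quote}
\textbf{(III)} \emph{For each $\nu$ with $\nu_N\le2n$ there is a finite
combination $G_\nu$ of Jacobi polynomials $F_{\lambda+\rho}$, $|\lambda_N|\le n$,
with coefficients independent of $k$, such that the physical Lam\'e zero modes}
\begin{equation}\label{lim}
f_{\nu,k}=(ik')^{-|\nu|}\prod_i\dn^nx_i\cdot G_\nu(i\varphi),\qquad
|\nu|=\textstyle\sum_i\nu_i,
\end{equation}
\emph{satisfy $f_{\nu,k}=f_\nu+O(k'^2)$ uniformly on compact sets. More generally,
a regular state is annihilated by $Q_n^{\PT}$ if and only if its wave function is
the limit in $L^2_{loc}(\R^N)$, as $k\to1$, of wave functions of physical zero
modes of $Q_n^L$.}
\end{quote}

Put $r=|\nu|$, and consider the linear form $p\mapsto\ell_p(J_\nu)$ on invariant
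polynomials of degree at most $r$. It equals $\langle p_r,J_\nu\rangle$, where
$p_r$ is the component of degree $r$. It vanishes on multiples of $q$, because
$q^{top}=Y^{2n+1}$ and $\P^{2n+1}J_\nu=0$.

Suppose that $p\in\A$ vanishes at all the points $\lambda+\rho$ with
$|\lambda_N|\le n$. For each integer $j$ with $|j|\le n$, these points are Zariski
dense in the hyperplane $\mu_N=j$. So $p$ vanishes on that hyperplane and, by
symmetry, on every hyperplane $\mu_i=j$. As $q$ has no repeated factor, $p$ is a
multiple of $q$.

Our linear form thus vanishes on the common kernel of the evaluations at these
points. It is therefore a finite combination of them,
\begin{equation}\label{interp}
\langle p_r,J_\nu\rangle=\sum_{|\lambda_N|\le n}c_\lambda\,p(\lambda+\rho),
\qquad p\in\A,\quad\deg p\le r .
\end{equation}
Put $G_\nu=\sum c_\lambda F_{\lambda+\rho}$. Equation (\ref{interp}) says that
$\ell_p(G_\nu)=\ell_p(J_\nu)$ whenever $\deg p\le r$. So $G_\nu$ and $J_\nu$ have
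the same Taylor polynomial of degree $r$.

The operator $R$ permutes the $F_{\lambda+\rho}$ with $|\lambda_N|\le n$, so we
may project $G_\nu$ onto the $R$-parity of $J_\nu$. The degrees of invariant
polynomials of a given $R$-parity differ by even numbers. Hence
$G_\nu(x)=J_\nu(x)+O(|x|^{r+2})$. Finally, on compact sets (\ref{phi}) gives
\[
\varphi(x)=k'\sinh x+O(k'^3),\qquad\dn x=\sech x+O(k'^2).
\]
Substitution in (\ref{lim}) proves the first part of (III).

Now let $V^{-n}G(y)$ be any regular zero mode of $Q_n^{\PT}$, so that
$\P^{2n+1}G=0$. We show that on any cube, $G$ is a limit of polynomial solutions.
By homogeneity of $\P$ we may take the cube to be $[-1,1]^N$. Substitute
$y_i=\sin\vartheta_i$. By (\ref{Iq}) with $2n$ in place of $n$, the smooth periodic
function $G(\sin\vartheta)$ is annihilated by the trigonometric Sutherland
integral
\[
\P^{2n}\prod_i\cos^{4n+1}\vartheta_i\;\P^{2n+1}.
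\]
So are its spectral projections $G_m$ onto energies below $m$. These are
trigonometric polynomials. They are unchanged by $\vartheta_i\to\pi-\vartheta_i$,
because $G(\sin\vartheta)$ and the Sutherland Hamiltonian are. So they are
polynomials in $y$, and (\ref{inj}) gives $\P^{2n+1}G_m=0$. They converge to $G$
for the measure $|\Delta|^{2\theta}d\vartheta$, and hence for the smaller measure
$|\Delta|^{2\theta}dy$.

Each $V^{-n}G_m$ is a combination of the states (\ref{KPT}), and so a limit of
physical Lam\'e zero modes. A diagonal choice over an increasing sequence of cubes
gives the required family. Conversely, the coefficients of (\ref{Q}) converge as
$k\to1$, with all derivatives, on compact sets away from the walls. So the
equation $Q_nf=0$ passes to the limit in the sense of distributions. This proves
(III).

As an example take $N=n=1$. Here $\Psi_\mu=(\mu-\tanh x)e^{\mu x}$, and the three
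zero modes arise as follows:
\begin{equation}
\begin{tabular}{|c||c|c|c|}
\hline
Lam\'e & $-\sn x$ & $\dn x$ & $\dn x+2(\dn x-\cn x)/k'^2$\\ \hline
\PT & $\psi_0=-\tanh x$ & $\psi_1=\sech x$ & $\chi_1=\cosh x$\\ \hline
\end{tabular}
\end{equation}
The nonphysical state $\cosh x$ comes from the rescaled difference of the two edge
states of the shrinking band. For $N=1$ and any $n$, one can take
\[
f_{2m,k}=\dn^{n-m}x\,\Big(\frac{2(\dn x-\cn x)}{k'^2}\Big)^m,\qquad
f_{2m+1,k}=\sd x\;f_{2m,k},
\]
with $m\le n$ and $m<n$ respectively. For one particle, the existence of such
limits also follows from the continuity of solutions of ordinary differential
equations. That argument is not available for $N>1$.

For $N=2$ the Jacobi polynomials are products of Gegenbauer polynomials in
$c_\pm=\cos(\varphi_1\pm\varphi_2)$. The singlet space (\ref{KL}) is spanned by
\[
\dn^nx_1\dn^nx_2\;C^\theta_l(c_-)\,C^\theta_m(c_+),\qquad|l-m|\le n .
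\]
For $n=1$, these products of Gegenbauer polynomials span a space containing $1$,
$c_++c_-$, $c_+c_-$ and $c_+c_-(c_++c_-)$. Put $a_\pm=1-c_\pm$. The same space then
contains $(a_+-a_-)^2-a_+a_-(a_++a_-)$, and so
\[
\dn x_1\dn x_2\Big[\sd^2x_1\sd^2x_2-\frac{a_+a_-(a_++a_-)}{4k'^4}\Big]
\]
is a physical Lam\'e zero mode for every $\theta$. Since $a_\pm=O(k'^2)$, it tends
to the growing \PT\ zero mode $f_{(2,2)}=\prod_{i=1,2}\sinh x_i\tanh x_i$.

\section{Conclusion}

The contrast between the Lam\'e and \PT\ kernels found in \cite{CP} persists for
any number of interacting particles, and the pair coupling need not be an integer.
The Lam\'e supercharge respects the boundary conditions at the walls, and its
singlets are given by (\ref{KL}). The \PT\ supercharge has, in addition to
threshold and bound-particle states, $n$ families of growing Jordan states. All
its regular zero modes come from physical zero modes of the untranslated Lam\'e
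system. The mechanism is visible in (\ref{cov}) and (\ref{phi}). In the angles
$\varphi$ the Lam\'e kernel does not depend on $k$, apart from a common factor,
and the limit $k\to1$ magnifies a neighbourhood of $\varphi=0$. The unrescaled
limit of a state keeps only its value at that point, while the rescaled limits
(\ref{lim}) reach all its Taylor coefficients.

Some points remain open. We have bounded the wave functions of the $\psi_s$ only
away from the walls, and the completeness in (II) is in the sense of Taylor
polynomials. We have also not computed the polynomial that expresses $(Q_n^L)^2$
through the commuting integrals. By (\ref{eig}), its \PT\ counterpart is
$\epsilon^2q(\mu)^2$, in which the factors $\mu_i^2-s^2$, $s\ge1$, are double. An
explicit formula for $k<1$ would describe the many-body analogue of the Lam\'e
spectral curve and its degeneration. It is also natural to ask for a relativistic
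version of (III). The difference intertwiners of Rains \cite{Rains}, which are
analogues of (\ref{darb}), would be a starting point.

\end{document}
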